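\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\sVec}{sVec}
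\DeclareMathOperator{\spn}{span}

\title[A Short Proof of Kannan's Theorem]{A Short Proof of Kannan's Semisimplification Theorem in Characteristic $3$ Via a Derived Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kannan's theorem identifying the semisimplification of a contragredient Lie algebra in characteristic $3$, taken along a sum of Chevalley generators at boundary nodes, with a contragredient Lie superalgebra. Specifically, if $d$ is a derivation with $d^3=0$, then the even part of the semisimplification embeds in the cokernel of $d$, where the bracket of two odd vectors is simply $[x,dy]$. The Chevalley relations of the Lie superalgebra can then be read off from those of the Lie algebra, and no Jordan basis is needed. As a complement, we show that the dimension hypothesis of the theorem holds automatically for long roots in finite type.
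\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Kan}, Kannan obtained most of the exceptional Lie superalgebras in the classification \cite{BGL} by semisimplifying Lie algebras with a nilpotent derivation. His main theorem \cite[Theorem 3.6.5]{Kan} concerns a finite-dimensional contragredient Lie algebra $\g(A)$ in characteristic $3$ and the derivation $d=\ad\sum_{i\in\I}e_i$, where $\I$ is a suitable set of boundary nodes of the Dynkin diagram. Delete these nodes, make their neighbors odd and isotropic, and call the new Cartan matrix $\wt A$. The theorem says that the semisimplification of $\g(A)^{(1)}$ is isomorphic to $\g(\wt A)^{(1)}$ whenever the two have the same superdimension.

In this paper, we give a short proof of that theorem (Theorem \ref{main}). We keep Kannan's plan of finding Chevalley generators and comparing dimensions, but remove the two computations that make up most of his argument. The first builds an invariant complement to the Jordan blocks through the generators \cite[Lemma 3.6.2]{Kan}. The second checks the relations in four parity cases, expanding a nested bracket in the odd case \cite[Lemma 3.6.4]{Kan}. Both become unnecessary if one works modulo $\im d$. The odd bracket is then $[x,dy]$. The new negative generator at an odd node $j$ is represented by a vector $\hat f_j$ with $d\hat f_j=f_j$, so the relation we need there is just
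\[
[e_j,d\hat f_j]=[e_j,f_j]=h_j .
\]
All that is needed from the Jordan basis is that $\im d$ meets the Cartan subalgebra in $\spn(h_i:i\in\I)$, which is clear from the height grading.

The proof occupies \S\ref{contra} and \S\ref{semi} and uses no result of \cite{Kan}. In \S\ref{exc}, which is not needed for it, we show that the dimension hypothesis is automatic for long roots in finite type. In particular, the following constructions no longer depend on the computer calculations of \cite{Kan}. The names of the Lie superalgebras are as in \cite{BGL,Kan}, and the nodes in type $E$ are numbered as in Bourbaki.

\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Lie algebra & Choices of $\I$ & Lie superalgebras\\ \midrule
$\mathfrak f_4$ & the long boundary node & $\g(1,6)$\\
$\mathfrak e_6^{(1)}$ & $\{2\}$, $\{1,2\}$, $\{1,2,6\}$ & $\g(2,6)^{(1)}$, $\g(3,3)^{(1)}$, $\g(2,3)^{(1)}$\\
$\mathfrak e_7$ & $\{1\}$, $\{1,7\}$, $\{1,2,7\}$ & $\g(4,6)$, $\mathfrak{el}(5;3)$, $\g(4,3)$\\
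$\mathfrak e_8$ & $\{1\}$, $\{1,2\}$, $\{1,2,8\}$ & $\g(8,6)$, $\g(6,6)$, $\g(8,3)$\\ \bottomrule
\end{tabular}
\end{center}

After \cite{Kan}, the closest earlier work is that of Angiono, Plavnik and Sanmarco \cite{APS}. They study semisimplification along one Chevalley generator using Weyl groupoids, and we borrow their grading by a quotient of the root lattice. Describing semisimplification by kernels and images is a known device (cf.\ \cite[\S3.3]{HKP}). The odd bracket appears as $[dx,y]-[x,dy]$, relative to a chosen Jordan decomposition, in \cite[Proposition 3.4.1]{Kan}, and an expression of the shape $[x,dy]$ is called a \emph{derived bracket} (cf.\ \cite{KS}). Other constructions of some of the superalgebras in the table, through triple systems, are given in \cite{Eld,CE,Sme}.

\section{Recognizing Contragredient Lie Superalgebras}\label{contra}

Throughout, $\KK$ is an algebraically closed field of characteristic $3$. A \emph{weak} Lie superalgebra is a super vector space with a super skew-symmetric bracket satisfying the super Jacobi identity. It is a Lie superalgebra if, in addition, $[x,[x,x]]=0$ for all odd $x$.

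Let $A=(a_{jk})$ be an integer matrix with a parity assigned to each index, and let $\g(A)$ be the associated contragredient Lie superalgebra (cf.\ \cite{Kac,BGL}). Its derived algebra $\g(A)^{(1)}=\n^-\oplus\h\oplus\n^+$ has Chevalley generators satisfying
\begin{equation}\label{rels}
\begin{gathered}
{[e_j,f_k]}=\delta_{jk}h_j,\qquad [h_j,h_k]=0,\\
[h_j,e_k]=a_{jk}e_k,\qquad [h_j,f_k]=-a_{jk}f_k .
\end{gathered}
\end{equation}
The $e_j$ generate $\n^+$, the $f_j$ generate $\n^-$, and the $h_j$ form a basis of $\h$. There is a grading by $Q=\bigoplus_j\Z\alpha_j$ with $\deg e_j=\alpha_j=-\deg f_j$. By the definition of $\g(A)$,
\begin{equation}\label{min}
\text{a $Q$-graded ideal of $\g(A)^{(1)}$ meeting $\h$ trivially is zero.}
\end{equation}
In particular, a homogeneous element of $\n^+$ that commutes with every $f_k$ vanishes. For purely even $A$ and $i\neq k$, this gives the usual Serre relations
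\begin{equation}\label{serre}
\begin{aligned}
{[e_i,e_k]}&=0&&\text{if } a_{ik}=a_{ki}=0,\\
[e_i,[e_i,e_k]]&=0&&\text{if } a_{ii}=2,\ a_{ik}=-1,
\end{aligned}
\end{equation}
and the same relations hold for the $f$'s.

The following lemma is standard for Lie superalgebras. We prove it with the diagonal argument of \cite[\S14.2]{Hum}, which applies equally well to weak ones.

\begin{lem}\label{recog}
Let $\s$ be a $Q$-graded weak Lie superalgebra generated by elements $e_j^\s,f_j^\s,h_j^\s$ that have the degrees and parities of $e_j,f_j,h_j$ and satisfy \eqref{rels}. If the $h_j^\s$ are linearly independent, there is a graded surjection $\s\to\g(A)^{(1)}$ taking generators to the corresponding generators.
\end{lem}

\begin{proof}
Let $D\subseteq\s\oplus\g(A)^{(1)}$ be generated by the pairs $(e_j^\s,e_j)$, $(f_j^\s,f_j)$, $(h_j^\s,h_j)$. These satisfy \eqref{rels}, so the Jacobi identity gives $D=D^-+D^0+D^+$, where $D^+$ and $D^-$ are generated by the $e$-pairs and the $f$-pairs, and $D^0$ is spanned by the $h$-pairs. Both projections of $D$ are onto, and the first is injective on $D^0$, the component of degree zero. The kernel of the first projection is thus a graded ideal of $0\oplus\g(A)^{(1)}$ meeting $\h$ trivially, and it vanishes by \eqref{min}. Hence $D$ is the graph of the required map.
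\end{proof}

\section{Semisimplification Without a Jordan Basis}\label{semi}

\subsection{The Functor}
An object of $\Rep\bal_3$ is a finite-dimensional vector space $V$ with an operator $d$ such that $d^3=0$. On tensor products, $d$ acts by the Leibniz rule. The indecomposable objects are the Jordan blocks $J_1,J_2,J_3$. Semisimplification is a full, additive, symmetric monoidal functor $V\mapsto\ov V$ to $\Ver_3\simeq\sVec_\KK$ (cf.\ \cite{EO,Ost}). It sends $J_1$ to the even line $L_1$, $J_2$ to the odd line $L_2$, and $J_3$ to zero. The even and odd parts of $\ov V$ are $\Hom(L_1,\ov V)$ and $\Hom(L_2,\ov V)$.

Hence a Lie algebra $\g$ with a derivation $d$ such that $d^3=0$ gives a weak Lie superalgebra $\ov\g$. Any grading of $\g$ in which $d$ has degree zero passes to $\ov\g$.

\subsection{The Derived Bracket}

\begin{lem}\label{model}
The even and odd parts of $\ov\g$ are
\[
(\ker d+\im d)/\im d\qquad\text{and}\qquad \ker d^2/(\ker d+\im d).
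\]
Write $\cl a_0$ for the even class of $a\in\ker d$ and $\cl x_1$ for the odd class of $x\in\ker d^2$. Then, for $\epsilon=0,1$,
\begin{equation}\label{bracket}
[\cl a_0,\cl x_\epsilon]=\cl{[a,x]}_\epsilon,\qquad
[\cl x_1,\cl y_1]=[x,dy]+\im d .
\end{equation}
\end{lem}

\begin{proof}
Let $m=1,2$. Evaluation at a cyclic vector $v\in J_m$ identifies $\Hom(J_m,V)$ with $\ker d^m$. The surjection $\Hom(J_m,V)\to\Hom(L_m,\ov V)$ has kernel $\ker d^m\cap(\ker d^{m-1}+\im d)$. Indeed, by additivity we may take $V=J_k$, and then both spaces are all of $\ker d^m$ if $k\ne m$, and are $\im d$ if $k=m$. This gives the two quotients.

The bracket of the classes of $\phi\colon J_m\to\g$ and $\psi\colon J_k\to\g$ is the class of $[\phi(-),\psi(-)]\colon J_m\otimes J_k\to\g$. For $m=1$ this is the first formula. For $m=k=2$, we have $J_2\otimes J_2=\bigwedge^2J_2\oplus S^2J_2\cong J_1\oplus J_3$. The surviving summand is spanned by $dv\otimes v-v\otimes dv$, which maps to
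\[
[dx,y]-[x,dy]=d[x,y]-2[x,dy]\equiv[x,dy]\pmod{\im d}.\qedhere
\]
\end{proof}

Here the identification $L_2\otimes L_2\cong L_1$ is normalized as in \cite{Kan}. Another choice would only rescale the odd bracket, which does not affect the isomorphism class of $\ov\g$.

\subsection{Main Theorem}\label{setup}
From now on, $A$ is purely even and $\g=\g(A)^{(1)}$ is finite-dimensional. Let $\I$ and $\J$ be disjoint sets of nodes with a bijection $\J\to\I$, $j\mapsto j'$, such that for all $j\in\J$
\begin{equation}\label{leaf}
\begin{gathered}
a_{jj}=a_{j'j'}=2,\qquad a_{jj'}=a_{j'j}=-1,\\
a_{kj'}=a_{j'k}=0\quad\text{for }k\ne j,j'.
\end{gathered}
\end{equation}
So $j'$ is a boundary node joined to $j$ by a single edge, and this is exactly the setting of \cite[\S3.6]{Kan}. Let $N$ be the set of nodes outside $\I$. Let $\wt A=(\wt a_{jk})_{j,k\in N}$ be the restriction of $A$ to $N$, except that $\wt a_{jj}=0$ for $j\in\J$. Its parities are $|j|=1$ for $j\in\J$ and $|j|=0$ otherwise. Put $d=\ad\sum_{i\in\I}e_i$ and, for $j\in N$,
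\[
(\hat f_j,\hat h_j)=
\begin{cases}
([f_{j'},f_j],\ h_j-h_{j'})&\text{if }j\in\J,\\
(f_j,\ h_j)&\text{otherwise.}
\end{cases}
\]

The $e_i$ with $i\in\I$ commute, so \eqref{rels} and \eqref{serre} show that $d$ acts as follows:
\begin{equation}\label{chains}
\begin{aligned}
&f_i\mapsto h_i\mapsto e_i\mapsto0&&(i\in\I),\\
&e_j\mapsto[e_{j'},e_j]\mapsto0,\quad \hat f_j\mapsto f_j\mapsto0&&(j\in\J),\\
&e_j\mapsto0,\quad f_j\mapsto0&&(j\in N\setminus\J).
\end{aligned}
\end{equation}
In characteristic $3$ the operator $d^3$ is a derivation. It kills the generators, so $d^3=0$ and $\ov\g$ is defined. Next, for $j\in N$,
\begin{equation}\label{weights}
\alpha_k(\hat h_j)=\wt a_{jk}\quad(k\in N),\qquad \alpha_k(\hat h_j)=0\quad(k\in\I).
\end{equation}
Indeed, by \eqref{leaf} the left side is $a_{jk}$ unless $j\in\J$ and $k\in\{j,j'\}$, in which case it is $\pm3=0$. In particular $d\hat h_j=0$. We may therefore define
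\[
\wt e_j=\cl{e_j}_{|j|},\qquad \wt f_j=\cl{\hat f_j}_{|j|},\qquad \wt h_j=\cl{\hat h_j}_0\qquad(j\in N).
\]
These are the images of the generators in the sense of \cite{Kan}. Let $\s\subseteq\ov\g$ be the subalgebra they generate, and let $\ov\g^{\,gen}$ be the quotient of $\s$ by the relations $[x,[x,x]]=0$ for odd $x$.

\begin{thm}[Kannan]\label{main}
There is a surjection $\pi\colon\s\to\g(\wt A)^{(1)}$ taking $\wt e_j,\wt f_j,\wt h_j$ to the Chevalley generators. If $\sdim\ov\g=\sdim\g(\wt A)^{(1)}$, then $\ov\g^{\,gen}=\ov\g\cong\g(\wt A)^{(1)}$.
\end{thm}

\begin{proof}
Grade $\g$ by $Q/\sum_{i\in\I}\Z\alpha_i$, which is the root lattice of $\wt A$. Then $d$ has degree zero, so $\ov\g$ is graded, with $\wt e_j,\wt f_j,\wt h_j$ in degrees $\alpha_j,-\alpha_j,0$. We check the hypotheses of Lemma \ref{recog} for $\wt A$.

Since $d$ raises height by one, $\h\cap\im d$ is spanned by the $df_k$, that is, by the $h_i$ with $i\in\I$. Hence $\wt h_j=h_j+\im d$, and these classes are linearly independent.

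The relations for $[\wt h_j,-]$ follow from \eqref{weights} and the first formula of \eqref{bracket}. For $j\ne k$, the bracket $[\wt e_j,\wt f_k]$ vanishes because $\g$ is zero in degree $\alpha_j-\alpha_k$. Finally, for $j$ of either parity, \eqref{bracket} and \eqref{chains} give
\[
[\wt e_j,\wt f_j]=[e_j,d^{|j|}\hat f_j]+\im d=[e_j,f_j]+\im d=\wt h_j .
\]

Lemma \ref{recog} now provides $\pi$, so $\dim\g(\wt A)^{(1)}\le\dim\s\le\dim\ov\g$. If the outer terms agree, then $\s=\ov\g$ and $\pi$ is an isomorphism. The identity $[x,[x,x]]=0$ then holds in $\s$, so $\ov\g^{\,gen}=\ov\g$.
\end{proof}

\section{The Exceptional Lie Superalgebras and the Dimension Hypothesis}\label{exc}

The proof of Kannan's theorem is complete. In this section, we show that its hypothesis need not be checked for the examples in the introduction.

\subsection{A Criterion}
For $\beta=\sum_kc_k\alpha_k\in Q$ and $i\in\I$, let $w_i(\beta)$ be the integer $\sum_ka_{ik}c_k$.

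\begin{prop}\label{crit}
In the setting of \S\ref{setup}, suppose that $|w_i(\beta)|\le1$ for all $i\in\I$ and all roots $\beta\ne\pm\alpha_i$ of $\g$. Then $\ov\g^{\,gen}=\ov\g\cong\g(\wt A)^{(1)}$.
\end{prop}

\begin{proof}
Write $\g=\bigoplus_{m\in\Z}\g_m$, where $\alpha_j$ has degree $1$ for $j\in N$ and degree $0$ for $j\in\I$. Let $\mathfrak a\cong\mathfrak{sl}_2^{\oplus\I}$ be spanned by the $e_i,h_i,f_i$ with $i\in\I$. By \eqref{serre}, $\g_0=\mathfrak a+\h$, the space $\g_1$ is spanned by the $e_j,de_j$, and $\g_{-1}$ is spanned by the $\hat f_j,f_j$, where $j\in N$. So the $\wt e_j,\wt h_j,\wt f_j$ span $\ov\g_1\oplus\ov\g_0\oplus\ov\g_{-1}$, and $\pi$ is injective on this space.

For $m\ge1$, the bracket gives maps of $\mathfrak a$-modules
\begin{equation}\label{two}
\g_1\otimes\g_m\longrightarrow\g_{m+1},\qquad
\g_{m+1}\longrightarrow\g_m\otimes\g_{-1}^* .
\end{equation}
The first is onto, since the subalgebra generated by $\g_1$ is $\g_0$-stable and contains every $e_j$ with $j\in N$. The second is injective: if $K$ is its kernel, then $\sum_{r\ge0}(\ad\g_1)^rK$ is a $Q$-graded ideal lying in positive degrees, which vanishes by \eqref{min}.

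We claim that both maps split. Fix $m\ne0$ and $i\in\I$, and write $\g_m=M_{-1}\oplus M_0\oplus M_1$ according to the value of $w_i$. As $e_i$ and $f_i$ shift $w_i$ by $\pm2$, they kill $M_0$ and give mutually inverse maps between $M_{-1}$ and $M_1$. The other factors of $\mathfrak a$ preserve this decomposition. Repeating for each $i$, we see that $\g_m$ is a direct sum of external tensor products of the $\mathfrak{sl}_2$-modules $\KK$ and $\KK^2$. These are self-dual, and $\KK^2\otimes\KK^2\cong\KK\oplus\mathfrak{sl}_2$ is a sum of simple modules. So all the $\mathfrak a$-modules in \eqref{two} are semisimple, which proves the claim.

The splittings commute with $d$, so they survive semisimplification. Thus $[\ov\g_1,\ov\g_m]=\ov\g_{m+1}$ for $m\ge1$, and no nonzero element of $\ov\g_{m+1}$ commutes with $\ov\g_{-1}$. The same argument applies in negative degrees. The first property gives $\s=\ov\g$. The second shows, by induction on $|m|$, that the graded ideal $\ker\pi$ meets each $\ov\g_m$ trivially. Hence $\pi$ is an isomorphism, and $\ov\g^{\,gen}=\ov\g$ as before.
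\end{proof}

\begin{cor}\label{long}
Let $A$ be the Cartan matrix of a complex simple Lie algebra, and let $\I$ be as in \S\ref{setup}, with $\alpha_i$ long for all $i\in\I$ (no condition in types $A$, $D$, $E$). Then $\ov\g^{\,gen}=\ov\g\cong\g(\wt A)^{(1)}$.
\end{cor}

\begin{proof}
Reduce a Chevalley basis modulo $3$ and apply Lemma \ref{recog} to the subalgebra generated by the Chevalley generators. This shows that every root of $\g$ is a root of the complex Lie algebra. If $\alpha_i$ is long and $\beta\ne\pm\alpha_i$ is such a root, then $|w_i(\beta)|=2|(\beta,\alpha_i)|/(\alpha_i,\alpha_i)<2$ by the Cauchy--Schwarz inequality. Now apply Proposition \ref{crit}.
\end{proof}

\subsection{Some Remarks}
Corollary \ref{long} covers every row of the table in the introduction, and it settles the first assertion of \cite[Conjecture 4.7.1]{Kan} for long roots in finite type. We do not address that conjecture in general. For $|\I|=1$, the corollary overlaps with the descriptions in \cite{Eld} and \cite{APS}.

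The restriction to long roots cannot simply be dropped. For the short boundary node of $\mathfrak f_4$, the superdimensions of $\ov\g$ and $\g(\wt A)^{(1)}$ are $(15|8)$ and $(9|6)$ (cf.\ \cite[\S4.6]{Kan}). Theorem \ref{main} makes no assumption on root lengths, and it also applies outside finite type, as in Kannan's construction of $\mathfrak{brj}_{2;3}$ from the Brown algebra $\mathfrak{br}_3$.

\end{document}
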